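# Anti-symplectic involutions of rational surfaces up to Hamiltonian isotopy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X,\omega)$ be a symplectic rational surface with $c_1\cdot[\omega]>0$. If its root system of Lagrangian spheres contains no $D_4$, we classify all its anti-symplectic involutions up to Hamiltonian isotopy. Those with fixed points are determined by their action on homology. If the root system contains $D_4$, every smooth isotopy class of anti-symplectic involutions splits into infinitely many Hamiltonian classes.

## 1. Introduction

An *anti-symplectic involution* of $(X,\omega)$ is a diffeomorphism $R$ with $R^2=\mathrm{id}$ and $R^*\omega=-\omega$. Let $\mathcal A$ be the space of these, and let $\mathcal I$ be the space of all smooth involutions. Two elements of $\mathcal A$ are *Hamiltonian isotopic* if they are conjugate under $\mathrm{Ham}(X,\omega)$. They are *smoothly isotopic* if a path in $\mathcal I$ joins them. Write $X_n=\mathbb{CP}^2\#n\overline{\mathbb{CP}}{}^2$.

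### Previous results

Kim and Moon [KM] proved that, on the monotone $S^2\times S^2$, all anti-symplectic involutions fixing a sphere are Hamiltonian isotopic. They asked whether $\pi_0\mathcal A\to\pi_0\mathcal I$ is injective for ruled surfaces. Kim [Ki] proved that real Lagrangian tori in the monotone $S^2\times S^2$ are unique up to Hamiltonian isotopy.

Kharlamov and Shevchishin [KS] classified anti-symplectic involutions of rational surfaces up to deformation, where $[\omega]$ may vary. They also obtained Kähler structures for equivariantly minimal involutions, and uniqueness up to isomorphism for minimal conic bundles. Kim and Moon remark that this method can be adapted to all involutions of the monotone $S^2\times S^2$. Smirnov [Sm] showed that cohomologous anti-invariant forms need not be equivariantly isotopic.

In December 2026, Brendel, Kim and Moon [BKM] determined the possible homological actions and fixed sets for the monotone $S^2\times S^2$ and $X_0,\dots,X_3$. They pose the Hamiltonian classification as a question, and ask whether every anti-symplectic involution is Hamiltonian isotopic to an anti-holomorphic one.

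### New results

Throughout, $X$ is $S^2\times S^2$ or $X_n$, and $a=[\omega]$ is **positive**, meaning $c_1\cdot a>0$. Positivity is automatic when $b_2(X)\le 10$.

The roots of zero area form a finite root system $\Phi_a$ with Weyl group $W_a$ (see §2). They are the classes of Lagrangian spheres [LW]. For $R\in\mathcal A$, the map $\sigma=-R_*$ on $H_2(X)$ lies in $W_a$.

We say that $\omega$ has **type A** if $\Phi_a$ has no subsystem $D_4$. This includes all forms when $b_2\le5$, all toric 4-manifolds, and an open dense set of positive classes on each $X_n$ [LLW].

**Theorem 1.** *Suppose $\omega$ has type A.*

1. *Two anti-symplectic involutions with fixed points are Hamiltonian isotopic if and only if they act in the same way on $H_2(X)$. Every $\sigma\in W_a$ with $\sigma^2=1$ occurs, and the fixed sets are connected.*
2. *If the fixed set belonging to $\sigma$ is a torus, there are exactly three Hamiltonian classes of free involutions with action $\sigma$. Otherwise there are none.*
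3. *Smoothly isotopic anti-symplectic involutions are Hamiltonian isotopic.*

**Theorem 2.** *Suppose $\omega$ does not have type A. Then $\mathcal A\ne\emptyset$. For every $R\in\mathcal A$, the anti-symplectic involutions smoothly isotopic to $R$ form infinitely many path components of $\mathcal A$, and hence infinitely many Hamiltonian classes.*

Thus **$\pi_0\mathcal A\to\pi_0\mathcal I$ is injective if and only if $\omega$ has type A**. In particular it is injective for every $S^2$-bundle over $S^2$, with any symplectic form. For monotone forms, the numbers of Hamiltonian classes are:

| $\mathbb{CP}^2$ | $S^2\times S^2$ | $X_1$ | $X_2$ | $X_3$ | $X_4$ | $X_5,\dots,X_8$ |
|---|---|---|---|---|---|---|
| 1 | 5 | 1 | 2 | 11 | 26 | $\infty$ |

The theorem of [KM] concerns one of the five classes on $S^2\times S^2$.

The main step is to pass from deformation to conjugacy.

**Theorem 3.** *Let $\omega_t$ be a path of symplectic forms with $R^*\omega_t=-\omega_t$ and $[\omega_0]=[\omega_1]=a$. Then some diffeomorphism $f$ commuting with $R$ satisfies $f^*\omega_1=\omega_0$.*

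**Theorem 4.** *Every $R\in\mathcal A$ is anti-holomorphic for some complex structure for which $\omega$ is Kähler. If $\omega$ is monotone, two anti-symplectic involutions with diffeomorphic fixed sets are conjugate by a symplectomorphism, except possibly when they are free involutions of $S^2\times S^2$.*

The paper [KS] gives its proofs in outline. Theorems 1–3 use none of its results, and Theorem 4 uses it only outside type A. We do not treat forms with $c_1\cdot a\le0$ or irrational ruled surfaces.

The idea of crossing a real $(-2)$-sphere with an Atiyah flop comes from [KS], where it is applied to minimal conic bundles. Controlling inflation through exceptional classes follows [LLW]. The cross-ratio in §7 is inspired by Seidel [Se].

## 2. Preliminaries

We identify $H_2$ with $H^2$.

### Roots

On $X_n$, the simple roots are $\alpha_i=E_i-E_{i+1}$ for $1\le i<n$ and, if $n\ge3$, $\alpha_0=H-E_1-E_2-E_3$. On $S^2\times S^2$, the only simple root is the difference of the two fibre classes. Put $s_Dx=x+(x\cdot D)D$. The group $W$ is generated by the reflections in simple roots, and the *roots* are the $W$-images of simple roots.

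We use the following facts from [LiLi, LiLiu, LW]; see also [LLW, §2].

* We may assume that $c_1$ is standard. Every symplectic class with this $c_1$ is $W$-equivalent to a *reduced* one, which pairs non-negatively with all simple roots.
* $W$ is the group induced by the orientation-preserving diffeomorphisms that preserve $c_1$.
* The class $D$ of an embedded sphere with $D^2=-2$ and $c_1\cdot D=0$ is a root.

We take $a$ reduced, and on $X_n$ we write $a=dH-\sum m_iE_i$.

Every root is a non-negative or non-positive combination of simple roots. The set $\Phi_a$ of roots orthogonal to $a$ is a finite root system. Its base is the set $\Pi$ of simple roots orthogonal to $a$, and its Weyl group $W_a$ is the stabilizer of $a$ in $W$. Since $-1$ is induced by a complex conjugation, $-R_*\in W_a$ for all $R\in\mathcal A$.

In each of the following cases, we regard $X_n$ as a blow-up of a del Pezzo surface $Y$, with exceptional classes $e_1,\dots,e_k$.

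| Case | $Y$ | $e_1,\dots,e_k$ |
|---|---|---|
| $\alpha_0\notin\Pi$ | $\mathbb P^2$ | $E_1,\dots,E_n$ |
| $\alpha_0\in\Pi$, $\alpha_2\notin\Pi$ | $\mathbb P^1\times\mathbb P^1$ | $H-E_1-E_2,E_3,\dots,E_n$ |
| $\alpha_0,\alpha_2\in\Pi$, $\alpha_3\notin\Pi$ | $X_3$ | $E_4,\dots,E_n$ |
| $\alpha_0,\alpha_2,\alpha_3\in\Pi$, $\alpha_4\notin\Pi$ | $X_4$ | $E_5,\dots,E_n$ |

For $S^2\times S^2$ take $Y=X$. In all these cases, each element of $\Pi$, and hence of $\Phi_a$, is a root of $Y$ or a difference $e_i-e_j$. So $W_a$ permutes the $e_i$, and $\omega$ has type A. In the remaining case, $\Pi$ contains $\alpha_0,\alpha_2,\alpha_3,\alpha_4$, which span a $D_4$.

### Holomorphic spheres

An almost complex structure $J$ is *tame* if some symplectic form tames it and it induces the standard orientation and $c_1$. The classes of its taming symplectic forms make up an open convex cone $T(J)$.

A simple $J$-sphere of class $A$ satisfies $A^2\ge c_1\cdot A-2$, with equality exactly when it is embedded. An embedded $J$-sphere of negative square is the only $J$-holomorphic cycle in its class.

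Given an involution $R$, a form $\eta$ is *real* if $R^*\eta=-\eta$, and $J$ is *real* if $R_*J=-J$. The real structures tamed by a real symplectic form make up a non-empty contractible space [We]. If $\eta$ tames a real $J$, so does the real form $\frac12(\eta-R^*\eta)$.

For $b_2\ge3$, let $\mathcal B$ be the set of *exceptional classes*, the classes of embedded spheres with $C^2=-1$ and $c_1\cdot C=1$. For $\mathbb{CP}^2$, $X_1$ and $S^2\times S^2$, let $\mathcal B$ be $\{H\}$, $\{E_1,H-E_1\}$ and the two fibre classes, respectively. The set $\mathcal B$ is $W$-invariant, and $C^2=c_1\cdot C-2$ for $C\in\mathcal B$.

We quote the following results.

**(F1)** For every tame $J$, each $C\in\mathcal B$ is a sum of classes of $J$-spheres. Distinct exceptional classes intersect non-negatively [LiLiu, MS].

**(F2)** Cohomologous symplectic forms on $X$ are related by a homologically trivial diffeomorphism [Mc1, LW].

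**(F3) Tame inflation.** Let $Z$ be the class of an embedded $J$-sphere, $b\in T(J)$ and $t\ge0$. If $(b+tZ)\cdot Z>0$, then $b+tZ\in T(J)$ ([Mc2, Bu], with the proofs completed in [CPP]).

**(F4)** Gromov compactness holds when the almost complex structures converge only in $C^0$ [IS].

**(F5) Transversality** [MS, We]. In a generic family of tame structures, the parametrized moduli spaces of simple spheres, and of pairs of distinct simple spheres, are regular. A sphere of class $A$ has index $2c_1\cdot A-2$. The same holds in generic families of real structures, where an $R$-invariant sphere has index $c_1\cdot A-1$.

**(F6) Real blow-ups** (see [Ri]). An invariant union of disjoint symplectic exceptional spheres can be blown down equivariantly. Small balls around an invariant finite set can be blown up equivariantly. These constructions work in one-parameter families. Up to equivariant diffeomorphism and deformation, they are mutually inverse and agree with the complex constructions on real Kähler surfaces.

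**(F7)** If $\omega$ is positive of type A, the group of homologically trivial symplectomorphisms is connected, so it equals $\mathrm{Ham}(X,\omega)$ [LLW].

We also need an elementary lemma.

**Lemma 2.1.** *Let $\rho,\rho'$ be antilinear lifts of an involution $R$ of a simply connected manifold to a complex line bundle, each with square $\pm1$. Then $\rho$ and $\rho'$ are conjugate by a bundle automorphism. In particular their squares agree.*

*Proof.* Write $\rho'=e^h\rho$. The function $h+\overline{h\circ R}$ takes values in $\pi i\mathbb Z$, so it is constant. Composing with $R$ and conjugating leaves it unchanged, so it is real and therefore zero. Hence $\rho'=e^{h/2}\rho\,e^{-h/2}$. ∎

## 3. Taming classes

The next lemma is known ([LZ], [LLW, §2]). We include a short proof.

**Lemma 3.1.** *The class $a$ lies in the interior of the cone spanned by a finite set $\mathcal F\subset\mathcal B$.*

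*Proof.* If $b_2\le3$, then $\mathcal B$ is a basis in which $a$ has positive coordinates. Let $n\ge3$, and let $\mathcal N$ be the closed cone spanned by $\mathcal B$. Positive symplectic classes form an open set and $\mathcal N$ is $W$-invariant. It therefore suffices to show that every reduced positive class $a$ lies in $\mathcal N$.

The cone contains $H$ and $F=H-E_1$. Put $\kappa_k=3H-E_1-\dots-E_k$ and $m_{n+1}=0$. Then
$$a=(d-m_1-m_2-m_3)H+(m_1-m_2)F+(m_2-m_3)(F+s_{\alpha_1}F)+\sum_{k\ge3}(m_k-m_{k+1})\kappa_k,$$
with non-negative coefficients. For $3\le k\le8$, the class $\kappa_k$ is a positive multiple of the average of $H$ over the finite group $W_k=\langle s_{\alpha_0},\dots,s_{\alpha_{k-1}}\rangle$. This settles $n\le8$.

Let $n\ge9$. Since $c_1\cdot\kappa_k=9-k$ and $c_1\cdot a>0$, the class $a$ is a non-negative combination of classes $G\in W_8\{H,F\}$ and classes
$$\kappa_k+\frac{k-9}{c_1\cdot G}\,G\qquad(k\ge9).$$
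As $W_8$ fixes these $\kappa_k$, we need only consider $G=H$ and $G=F$.

There are infinitely many exceptional classes $qH-\sum b_iE_i$ on $X_9$. They satisfy $\sum(b_i-q/3)^2=1+2q/3$, so their rays converge to that of $\kappa_9$. Hence $\kappa_9\in\mathcal N$.

Averaging $\kappa_9$ over permutations of $E_1,\dots,E_k$ gives a positive multiple of $\kappa_k+\frac{k-9}3H$. The finite group $\langle s_{\alpha_0},s_{\alpha_2},\dots,s_{\alpha_{k-1}}\rangle$ fixes $\kappa_k$ and permutes the classes $E_i,F-E_i$ ($2\le i\le k$) transitively. Averaging $\kappa_9=\kappa_k+E_{10}+\dots+E_k$ over it gives $\kappa_k+\frac{k-9}2F$. ∎

**Lemma 3.2.** *Let $J$ be tame, and let $Z_1,\dots,Z_m$ be classes of embedded $J$-spheres. If $u$ lies in the interior of the cone they span and $u\cdot Z_i>0$ for all $i$, then $u\in T(J)$.*

*Proof.* Choose $b\in T(J)$ so small that $(u-b)\cdot Z_i>0$ for all $i$ and $u-2b=\sum r_iZ_i$ with $r_i\ge0$. Among the classes $x=b+\sum t_iZ_i\in\overline{T(J)}$ with $0\le t_i\le r_i$, choose one maximizing $\sum t_i$. By (F3) and passage to the closure, $x\cdot Z_i=0$ whenever $t_i<r_i$.

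So $y=u-b-x=\sum(r_i-t_i)Z_i$ is orthogonal to $x$. If some $t_i<r_i$, then $y^2=(u-b)\cdot y>0$, and $y^\perp$ is negative definite. This contradicts $x^2\ge0$ and $x\cdot b>0$. Hence $u=x+b\in T(J)$. ∎

Fix a finite $W_a$-invariant set $\mathcal F$ as in Lemma 3.1. We may enlarge it when convenient.

For tame $J$, let $O(J)$ be the set of classes $B$ of simple $J$-spheres such that $c_1\cdot B\le0$ and, for some $C\in\mathcal F$, the class $C-B$ is a sum of classes of $J$-spheres. Define
$$\mathcal U_0=\{J:O(J)=\emptyset\},\qquad \mathcal U=\mathcal U_0\cup\{J:O(J)=\{D\}\text{ for some }D\text{ with }c_1\cdot D=0\}.$$

**Lemma 3.3.** *Let $J\in\mathcal U$.*

1. *If $J\in\mathcal U_0$, every $C\in\mathcal F$ is represented by an embedded $J$-sphere, and $a\in T(J)$.*
2. *Suppose $O(J)=\{D\}$. Then $D$ is a root, represented by an embedded $J$-sphere. Write $x^+$ for whichever of $x,s_Dx$ pairs non-negatively with $D$. For each $C\in\mathcal F$, the class $C^+$ is represented by an embedded $J$-sphere. If $a\cdot D\ne0$, then $a^+\in T(J)$.*
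3. *Every $J'$ sufficiently $C^0$-close to $J$ satisfies $O(J')\subset O(J)$.*

*Proof.* We start with an observation.

$(*)$ If $C\in\mathcal B$ is a sum of classes of simple spheres, all with $c_1\ge0$, then exactly one term has $c_1>0$.

This is clear when $c_1\cdot C$ is the least positive value of $c_1$. The only other case is $C=H-E_1$ on $X_1$. There, adjunction shows that $E_1$ is the only class of a simple sphere with $c_1\in\{0,1\}$, and $C\ne2E_1$.

(1) This follows from (F1), $(*)$, adjunction and Lemma 3.2.

(2) By $(*)$, some $C\in\mathcal F$ equals $A+kD$, where $k\ge1$ and $A$ is the class of a simple sphere. We have $A^2\ge C^2$ by adjunction, and $A\cdot D\ge0$. The number $D^2$ is even and at least $-2$.

Suppose $D^2\ge0$. Then $c_1^\perp$ is not negative definite, so $n\ge9$ and $C$ is exceptional. The identity $C^2=A^2+2kA\cdot D+k^2D^2$ forces $A^2=-1$ and $A\cdot D=0$. Thus $A\ne C$ is exceptional and $A\cdot C=-1$, contradicting (F1). So $D^2=-2$, its sphere is embedded, and $D$ is a root.

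Now let $C\in\mathcal F$ be arbitrary. Both $C$ and $s_DC$ lie in $C^++\mathbb Z_{\ge0}D$. So a decomposition of $C^+$ into sphere classes extends to one of $C$. By (F1) and $(*)$, we get $C^+=A+kD$ with $A$ simple and $k\ge0$. Adjunction gives
$$(C^+)^2\le A^2=(C^+)^2-2k\,C^+\cdot D-2k^2 .$$
Hence $k=0$ and the sphere is embedded.

Both $a$ and $s_Da$ are interior to the cone spanned by $D$ and the classes $C^+$, and both are positive on $\mathcal B$. If $a\cdot D\ne0$, Lemma 3.2 therefore applies to $a^+$.

(3) Suppose $J_i\to J$ in $C^0$ and $B_i\in O(J_i)\setminus O(J)$. The corresponding decompositions of classes in $\mathcal F$ have bounded area, and hence boundedly many terms. By (F4), after passing to a subsequence, each term converges to a stable $J$-map and $B_i=B$ is constant.

Thus $B$ is a sum of classes of simple $J$-spheres, each of which has $c_1>0$ or lies in $O(J)$. Since $c_1\cdot B\le0$, we must have $O(J)=\{D\}$ and $B=jD$ with $j\ge1$. Adjunction gives $j=1$, a contradiction. ∎

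## 4. From deformation to conjugacy

Fix an involution $R$ such that $\sigma=-R_*\in W_a$. Theorem 3 follows from the next proposition by choosing real structures $J_t$ tamed by $\omega_t$.

**Proposition 4.1.** *Let $J_t$, $t\in[0,1]$, be a path of real tame structures. Let $\omega_0,\omega_1$ be real symplectic forms in class $a$ taming $J_0,J_1$. Then some diffeomorphism $f$ commuting with $R$ satisfies $f^*\omega_1=\omega_0$.*

*If no element of $\Phi_a$ is a sum of classes of $J_t$-spheres for any $t$, then $f$ can be chosen homologically trivial.*

For real $J$ with $a\in T(J)$, the real taming forms in class $a$ make up a non-empty convex set. They determine a path component $\Omega(J)$ of the space of real symplectic forms in class $a$. Since taming is an open condition, $\Omega(J)$ is locally constant in $J$. We must understand how it changes when a path leaves $\mathcal U_0$.

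### Crossings

Let $D$ be a $\sigma$-invariant root. Let $J$ be real and tame, with $O(J)\subset\{D\}$, and let $S$ be an embedded $J$-sphere in class $D$. By uniqueness, $R(S)=S$.

The normal bundle $N$ of $S$ has degree $-2$, so the normal Cauchy–Riemann operator is injective [MS, Appendix C]. On $R$-invariant sections it has index $-1$, so its cokernel there is a real line $L_J$.

The *slope* of a real path $J_t$ with $J_0=J$ is the class in $L_J$ of the normal component of $\frac12\dot J_0\circ J|_{TS}$. It depends linearly on $\dot J_0$, and every value occurs.

Consider a smooth finite-dimensional real family through $J$. The implicit function theorem reduces the equation for invariant spheres near $S$ to the vanishing of a smooth $L_J$-valued function $\theta$ of the parameters. The derivative of $\theta$ along a path is the slope. By uniqueness and compactness, any nearby structure's sphere in class $D$ is invariant and close to $S$. So $\theta$ vanishes exactly where such a sphere exists.

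Call a real path $J_t$, for $t$ near $0$, a *crossing* if $J_0$ is as above and the slope is non-zero. By Lemma 3.3(3), $J_t\in\mathcal U_0$ for small $t\ne0$. Put $\Omega_\pm=\Omega(J_{\pm t})$ for small $t>0$.

In a smooth family of crossings $J^s_t$, the function $\theta$ is locally $t$ times a nowhere vanishing function. Therefore **$\Omega_+$ and $\Omega_-$ are constant in families of crossings.**

**Lemma 4.2.** *For a crossing with $O(J_0)=\{D\}$, there is an $R$-equivariant diffeomorphism $\phi$ with $\phi^*\Omega_-=\Omega_+$. If $a\cdot D\ne0$, it can be chosen homologically trivial.*

*Proof.* If $a\cdot D>0$, then $a\in T(J_0)$ and $\Omega_-=\Omega_+$. Assume $a\cdot D\le0$. If $a\cdot D<0$, use Lemma 3.3(2) to fix a real form $\eta$ in class $s_Da$ taming $J_0$.

The map $J\mapsto(J+J_0)^{-1}(J-J_0)$ is a chart for the real structures near $J_0$. It takes values in the vector space of $J_0$-antilinear endomorphisms commuting with $dR$. Choose a $C^0$-ball $\mathcal V$ in this chart on which all structures are tame and satisfy $O(J)\subset\{D\}$. If $\eta$ is defined, we also require it to tame all of $\mathcal V$.

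*Step 1: a local model.* For $t\in\mathbb R$, consider the complex surface
$$Q_t=\{(\ell,M)\in\mathbb P^1\times\mathfrak{sl}_2(\mathbb C):M|_\ell=t\cdot\mathrm{id}\}.$$
Then $Q_0$ is the total space of $\mathcal O(-2)$. Let $P_\ell$ act as $1$ on $\ell$ and as $-1$ on $\ell^\perp$. Define a diffeomorphism
$$\psi_t:Q_0\to Q_t,\qquad(\ell,M)\mapsto(\ell,M+tP_\ell).$$
Let $\hat I_t$ be the complex structure of $Q_t$ pulled back to $Q_0$.

Choose an antiunitary map $\tau$ of $\mathbb C^2$ with $\tau^2=\pm1$ such that $(\mathbb P^1,\tau)\cong(S,R)$ as real curves. The involutions $(\ell,M)\mapsto(\tau\ell,\tau M\tau^{-1})$ of the $Q_t$ are anti-holomorphic and commute with $\psi_t$.

The zero section of $Q_0$ corresponds to the section $\ell\mapsto tP_\ell$ of $Q_t$. So the slope of $\hat I_t$ is $[\bar\partial P]\in H^1(\mathcal O(-2))$. If this were zero, then $P-\xi$ would be holomorphic for some smooth section $\xi$ of $Q_0$. It would then be a constant traceless matrix acting as $1$ on every line, which is impossible. So the slope is non-zero.

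For $t\ne0$, the map $(\ell,M)\mapsto(\ker(M+t),M)$ is an equivariant biholomorphism $Q_t\to Q_{-t}$. Through $\psi_{\pm t}$ it gives an equivariant diffeomorphism $g_t$ of $Q_0$ with these properties:

* $g_t^*\hat I_{-t}=\hat I_t$.
* $g_t$ preserves the norm $|M|$, because $|M+tP_\ell|^2=|M|^2+2t^2$.
* On the zero section, $g_t$ is the antipodal map $\ell\mapsto\ell^\perp$.
* Off the zero section, $g_t$ extends smoothly through $t=0$ with $g_0=\mathrm{id}$, because the matrix whose kernel is taken has constant rank one there.

*Step 2: inserting the model.* Split $TX|_S=TS\oplus N$ equivariantly and complex linearly. By Lemma 2.1 and the equivariant tubular neighbourhood theorem, we can identify neighbourhoods of $S$ and of the zero section equivariantly, so that $J_0=\hat I_0$ on $TX|_S$.

Cutting off in the chart sufficiently near $S$ gives $I_0\in\mathcal V$ equal to $\hat I_0$ on $\{|M|\le3r\}$, for some $r>0$. Let $\chi(|M|)$ be a cut-off function equal to $1$ for $|M|\le r$ and to $0$ for $|M|\ge2r$. Define pointwise
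$$I_t=\hat I_{\chi t},\qquad \phi_t=g_{\chi t}\quad(t\ne0),$$
and extend these by $I_0$ and by the identity.

The path $I_t$ is a crossing. The map $\phi_t$ is an equivariant diffeomorphism of $X$, since every $g_s$ preserves the levels of $|M|$. It is supported near $S$, so it changes each homology class by a multiple of $D$. It is an isometry sending $D$ to $-D$, so it acts as $s_D$.

The structures $I'_t=\phi_t^*I_{-t}$ extend to a smooth path with $I'_0=I_0$. They equal $I_t$ near $S$. Linear interpolation in the chart is therefore a family of crossings, and $I'_t$ and $I_t$ have the same $\Omega_\pm$.

*Step 3: comparison with $J_t$.* Let $J^s$ be the segment from $J_0$ to $I_0$ in $\mathcal V$. The sphere $S$ is $J^s$-holomorphic for all $s$. Orient the lines $L_{J^s}$ continuously, so that $J_t$ has positive slope.

For each $s$, the velocities of positive slope form a non-empty open convex set. So we can choose such velocities $v_s$ smoothly, with $v_0=\dot J_0$ and $v_1=\pm\dot I_0$. The paths $J^s+tv_s$, together with linear interpolations at both ends, connect $J_t$ to $I_{\pm t}$ through crossings. The lemma is symmetric in $\Omega_+$ and $\Omega_-$, so we may assume $J_t=I_t$.

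*Step 4: conclusion.* Fix a small $t>0$. If $a\cdot D=0$, then $\phi_t$ preserves $a$, and
$$\phi_t^*\Omega_-=\Omega(I'_t)=\Omega_+.$$
If $a\cdot D<0$, the real forms $\phi_{\pm t}^*\eta$ have class $a$ and tame $I'_{\pm t}$. They therefore lie in $\Omega_\pm$. The diffeomorphism $\phi=\phi_{-t}^{-1}\circ\phi_t$ pulls $\phi_{-t}^*\eta$ back to $\phi_t^*\eta$, and it acts on homology as $s_D^2=1$. ∎

*Proof of Proposition 4.1.* Perturb the path slightly, including its endpoints, so that it is generic among real paths. By (F5):

* no $J_t$ has a simple sphere with $c_1<0$;
* each $J_t$ has at most one simple sphere with $c_1=0$, and $J_0,J_1$ have none;
* such a sphere is $R$-invariant and is a regular point of the parametrized real moduli space.

Thus the path lies in $\mathcal U$, and it is a crossing at each time when it is outside $\mathcal U_0$. These times form a closed discrete set, so there are finitely many.

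Between them, $\Omega(J_t)$ is constant. Composing the diffeomorphisms from Lemma 4.2 gives an equivariant diffeomorphism pulling $\Omega(J_1)$ back to $\Omega(J_0)$. Moser's argument with anti-invariant primitives then gives $f$.

Since $\Phi_a$ is finite, the additional hypothesis survives a small perturbation, by Gromov compactness. Under that hypothesis every crossing has $a\cdot D\ne0$, so $f$ is homologically trivial. ∎

## 5. Kähler structures

In this section, complex structures make $X$ a rational surface with the standard $c_1$. Call one *general* if no class in $\mathcal B$ is a sum of two non-zero effective classes. General structures lie in $\mathcal U_0$. The surface $\mathbb P^1\times\mathbb P^1$ is general, and so are blow-ups of $\mathbb P^2$ at very general points [Na].

**Lemma 5.1.** *Every real complex structure can be deformed through real complex structures to a general one, $I$. If $\sigma a=a$, then $a$ contains a real Kähler form for $I$.*

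*Proof.* A rational surface has $H^2(TX)=0$. Kuranishi's construction with an $R$-invariant metric therefore gives a complete family over a ball $V\subset H^1(TX)$. The involution acts antilinearly on $V$, and its fixed set $V_{\mathbb R}$ parametrizes real structures.

By semicontinuity, the locus where a given class is effective is an analytic subset of $V$. So the non-general locus is a countable union of analytic subsets.

These subsets are proper. Indeed, every rational surface has arbitrarily small general deformations: deform the underlying Hirzebruch surface to $\mathbb F_0$ or $\mathbb F_1$, and move the centres of the blow-ups. A proper analytic subset meets $V_{\mathbb R}$ in a nowhere dense set, so Baire's theorem gives $I$.

By Lemma 3.3(1), $a\in T(I)$. So $a^2>0$ and $a$ is positive on every curve. The Nakai–Moishezon criterion for real classes [CP] shows that $a$ is Kähler. Averaging gives a real Kähler form. ∎

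Call $(X,\omega,R)$ *deformable* if a path of real symplectic forms joins $\omega$ to a Kähler form of a real complex structure. By [KS, Theorem 1.1], every real rational symplectic 4-manifold is deformable. Here is an independent proof in the case needed for Theorem 1.

**Lemma 5.2.** *If $\omega$ has type A, then $(X,\omega,R)$ is deformable.*

*Proof.* A generic real $J$ has no spheres with $c_1\le0$, so all classes in $\mathcal B$ are represented by embedded $J$-spheres. By (F6), real blow-ups of deformable manifolds are deformable.

*The case $S^2\times S^2$.* For generic real $J$, Gromov's two transverse foliations identify $X$ with the product $\Sigma_1\times\Sigma_2$ of their leaf spaces ([MS, §9.4]; compare [KM]). The map $R$ induces an orientation-reversing involution of $\Sigma_1\sqcup\Sigma_2$. Choose an invariant metric on this union. The product Kähler form is real and tames $J$, so the segment joining it to $\omega$ consists of real symplectic forms.

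*The case $\mathbb{CP}^2$.* Blow up two small balls exchanged by $R$. In the resulting $X_2$, the invariant class $H-E_1-E_2$ can be blown down to give $S^2\times S^2$. So this $X_2$ is deformable.

Take a real tame structure for which the two exceptional spheres are holomorphic, and join it to a general real complex structure. Perturb the path to be generic. Since $\sigma(E_1-E_2)=-(E_1-E_2)$, there is no invariant root, and the path stays in $\mathcal U_0$. So the spheres in classes $E_1,E_2$ persist along it. Blowing them down along the path shows that $\mathbb{CP}^2$ is deformable.

*The general case.* Blow down the $e_i$ to reach $Y$. If $Y=X_3$, one of the three pairs of opposite sides of its hexagon of exceptional classes is $\sigma$-invariant. Blowing down that pair gives $S^2\times S^2$. If $Y=X_4$, one of its five quadruples of pairwise orthogonal exceptional classes is invariant. Blowing down that quadruple gives $\mathbb{CP}^2$. ∎

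*Proof of Theorem 4.* The triple $(X,\omega,R)$ is deformable, by Lemma 5.2 in type A and by [KS] otherwise. By Lemma 5.1, a path of real tame structures joins an $\omega$-tame one to a general complex structure $I$ with a real Kähler form $\omega'$ in class $a$. Proposition 4.1 gives an equivariant $f$ with $f^*\omega'=\omega$. Then $f^*I$ is the required complex structure. It is also general.

If $\omega$ is monotone, this makes $(X,R)$ a real del Pezzo surface. By [DIK, §17.3], a real del Pezzo surface is determined up to deformation by its degree and the topology of its real locus, except for $\mathbb P^1\times\mathbb P^1$ without real points.

So for $R_0,R_1$ as in the theorem, there is a diffeomorphism $h$ with $hR_0=R_1h$ such that $h^*\omega$ and $\omega$ are joined by $R_0$-real symplectic forms. These two forms have the same $c_1$, so they are cohomologous by monotonicity. Theorem 3 completes the proof. ∎

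## 6. Proof of Theorem 1

Let $Y$ and $e_1,\dots,e_k$ be as in §2.

**Real structures on $Y$.** Prescribe an element $\sigma$ of the Weyl group of $Y$ with $\sigma^2=1$. Up to conjugation by homologically trivial automorphisms, the anti-holomorphic involutions $c$ with $-c_*=\sigma$ are as follows.

* On $\mathbb P^2$, there is only the standard conjugation.
* On $\mathbb P^1\times\mathbb P^1$, there is $(\bar y,\bar x)$ if $\sigma$ exchanges the rulings. Otherwise there are the four maps $c_{\pm\pm}(x,y)=(\pm1/\bar x,\pm1/\bar y)$.
* On $X_3$, the automorphism group is the semidirect product of $(\mathbb C^*)^2$ with the symmetry group of the hexagon. Choose monomial coordinates adapted to $\sigma$. After rescaling them, $c$ is $(\bar x,\bar y)$, $(\bar y,\bar x)$ or $c_{\pm\pm}$, according as $\sigma$ is the identity, a reflection or the half-turn. In the last case we choose $x,y$ to be two of the three conic fibrations.
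* On $X_4$, the automorphism group maps isomorphically onto the Weyl group $S_5$. So there is exactly one $c$. As in Lemma 5.2, it is a real blow-up of $\mathbb P^2$.

For each $\sigma$, exactly one listed involution has fixed points. Its fixed set is connected, and is a torus only for $c_{++}$. The three other maps $c_{\pm\pm}$ are free.

The map $x\mapsto\pm1/\bar x$ has an antilinear lift to $\mathcal O(1)$ with square $\pm1$. Pull this bundle back by $x$ and by $y$ to any real blow-up of $(Y,c_{\pm\pm})$. By Lemma 2.1, the two signs are invariant under conjugation by homologically trivial diffeomorphisms.

**Uniqueness.** Let $R\in\mathcal A$. By §5, $\omega$ is Kähler for a general real complex structure. For $X=X_n$, this surface is a blow-up of $\mathbb P^2$ at distinct points, no three collinear. For $X=S^2\times S^2$, it is $\mathbb P^1\times\mathbb P^1$.

Contracting the curves $e_i$ thus gives the del Pezzo surface $Y$, which is unique together with its homology marking. We obtain a listed involution $c$ and distinct points $p_1,\dots,p_k\in Y$, where $c$ permutes the $p_i$ as $\sigma$ permutes the $e_i$.

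Suppose $R_0,R_1$ give the same $\sigma$ and the same $c$. The space of such configurations $(p_i)$ is connected. Indeed, the fixed points move in the connected surface $\operatorname{Fix}(c)$, and one point of each conjugate pair moves in the connected 4-manifold $Y\setminus\operatorname{Fix}(c)$. Collisions have codimension at least two.

Join the two configurations by a path, blow up, and trivialize the resulting family equivariantly. We obtain a path $I_t$ of $R_0$-real complex structures and a homologically trivial diffeomorphism $h$ such that $hR_0=R_1h$, the form $\omega$ tames $I_0$, and $h^*\omega$ tames $I_1$.

No element of $\Phi_a$ is effective for any $I_t$. An effective root of $Y$ would push forward to a non-zero effective class with $c_1=0$ on a del Pezzo surface. An effective divisor of class $e_i-e_j$ would be supported on the contracted curves, so its class would be a non-negative combination of $e_1,\dots,e_k$. Both are impossible.

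Proposition 4.1 now gives a homologically trivial $f$ commuting with $R_0$, with $f^*h^*\omega=\omega$. The symplectomorphism $hf$ conjugates $R_0$ to $R_1$, and it is Hamiltonian by (F7).

**Existence.** Let $\sigma\in W_a$ satisfy $\sigma^2=1$, and let $c$ be a listed involution inducing $\sigma$ on $H_2(Y)$. A configuration $(p_i)$ exists exactly when $c$ has fixed points or $\sigma$ fixes no $e_i$. Blow it up and apply Lemma 5.1 and (F2). This gives an element of $\mathcal A$ with data $(\sigma,c)$.

Its fixed set is $\operatorname{Fix}(c)$ with one cross-cap added for each $\sigma$-fixed $e_i$. It is a torus exactly when $c=c_{++}$ and no $e_i$ is fixed. These are exactly the $\sigma$ for which the three free choices of $c$ are possible, and their signs distinguish those three. This proves (1) and (2).

Finally, smoothly isotopic involutions are conjugate by a diffeomorphism isotopic to the identity [PS]. They therefore have the same $\sigma$ and the same signs, and hence the same $c$. This proves (3). ∎

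**Remark.** Give a monotone toric surface the Kähler structure from Delzant's construction. Compose complex conjugation with the symmetries of its polygon of order at most two. Together with the maps $c_{\pm\pm}$ on $S^2\times S^2$ and $X_3$, these anti-holomorphic isometries realize all the data $(\sigma,c)$. So every anti-symplectic involution of a toric del Pezzo surface is Hamiltonian isotopic to an anti-holomorphic one, as expected in [BKM].

## 7. Proof of Theorem 2

Applying Lemma 5.1 and (F2) to a blow-up of $\mathbb P^2$ at real points shows that $\mathcal A\neq\emptyset$.

Since $\alpha_0,\alpha_2,\alpha_3,\alpha_4\in\Pi$, we have $m_2=\dots=m_5=(d-m_1)/2$. Put $Z_i=H-E_1-E_i$ for $2\le i\le5$. These are pairwise orthogonal exceptional classes with $Z_i\cdot E_1=1$. Enlarge $\mathcal F$, keeping it $W_a$-invariant, to contain $E_1$ and the $Z_i$.

Let $\mathcal U_\omega$ be the set of all $\omega$-tame structures in $\mathcal U$, real or not. It is open in the contractible space of $\omega$-tame structures. By (F5), it contains every generic family with at most two parameters. Hence $\mathcal U_\omega$ is connected and simply connected.

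**Step 1: a cross-ratio.** For $J\in\mathcal U_0$, let $\lambda(J)$ be the cross-ratio of the four points where the sphere $E_1$ meets the spheres $Z_i$. We claim that $\lambda$ extends to a continuous function $\mathcal U_\omega\to\mathbb C\setminus\{0,1\}$.

First let $D$ be a root with $a\cdot D>0$ and $D\cdot E_j<0$. Then $D$ is a positive root, so $D\cdot H\ge0$. If $D\cdot H>0$, transposing $E_j$ and $E_n$ gives a positive root pairing negatively with $E_n$. This is impossible, since $E_n$ pairs non-negatively with all simple roots. So $D\cdot H=0$, and $D=E_j-E_l$ with $m_l<m_j$.

For distinct $i,j\in\{2,\dots,5\}$, the reflection in $H-E_1-E_i-E_j$ fixes $a$ and exchanges $E_j$ with $Z_i$. Thus a root with $a\cdot D>0$ and $D\cdot Z_i<0$ has the form $Z_i-E_l$ with $l\ge6$.

By Lemma 3.3, for each $J\in\mathcal U_\omega$ one of the following holds.

* All five classes are represented by embedded spheres.
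* One $Z_i$ is represented by two embedded spheres, of classes $Z_i-E_l$ and $E_l$. The other four classes are embedded.
* $E_1$ is represented by two embedded spheres, of classes $E_1-E_l$ and $E_l$. All $Z_i$ are embedded.

In each case these are the only $J$-holomorphic cycles in the five classes, by positivity of intersections. The four curves $Z_i$ are disjoint, and each meets the curve $E_1$ at a single smooth point. In the last case, at least three of these points lie on the component $E_1-E_l$.

The stabilization of this four-pointed curve is therefore always smooth, and we let $\lambda(J)$ be its cross-ratio. Continuity follows from Gromov compactness, uniqueness of the curves, and continuity of the forgetful map to $\overline{\mathcal M}_{0,4}$.

Given $R\in\mathcal A$, put $\mu(J)=\overline{\lambda(-R_*J)}$. On $\mathcal U_0$, this is the cross-ratio defined by the classes $\sigma E_1$ and $\sigma Z_i$.

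**Step 2: winding numbers.** Let $G$ be the group of symplectomorphisms that are smoothly isotopic to the identity. Let $u:\mathcal U_\omega\to\mathbb C^*$ be continuous and $G$-invariant. Choose a continuous logarithm of $u$ and set
$$w_u(g)=\frac{\log u(g_*J)-\log u(J)}{2\pi i}\in\mathbb Z .$$
This is independent of $J$. It is a homomorphism in $g$, is constant along symplectic isotopies, and satisfies $w_{uv}=w_u+w_v$. The definition of $\mu$ gives
$$w_\mu(g)=-w_\lambda(RgR),\qquad w_{1-\mu}(g)=-w_{1-\lambda}(RgR).$$

The involutions $gRg^{-1}$, $g\in G$, are all smoothly isotopic to $R$. Suppose they lie in finitely many path components of $\mathcal A$. Then for each $g$ there is $m\ge1$ such that a path in $\mathcal A$ joins $g^mRg^{-m}$ to $R$. Multiplying this path by $R$ shows that $g^m$ and $(RgR)^m$ are symplectically isotopic. Consequently
$$w_{\lambda\mu}=0\quad\text{and}\quad w_{(1-\lambda)(1-\mu)}=0\quad\text{on }G.\tag{7.1}$$

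**Step 3: a contradiction.** Let $B$ be the space of ordered $n$-tuples of distinct points of $\mathbb P^2$. It is simply connected, because the diagonals have complex codimension two.

Let $B_0\subset B$ be the non-empty Zariski open set where all classes in $\mathcal F$ are smooth exceptional curves on the blow-up. These curves form algebraic families, so $\lambda$ and $\mu$ define regular functions $B_0\to\mathbb C\setminus\{0,1\}$. The function $\lambda$ is the cross-ratio of the lines $p_1p_2,\dots,p_1p_5$, so it is not constant.

Any loop $\gamma$ in $B_0$ bounds a disc in $B$. Trivializing the family of blow-ups over this disc gives a loop $I_s$ in $\mathcal U_0$. By Lemma 3.3(1) and convexity, there is a loop of forms $\omega_s$ in class $a$ taming $I_s$. By (F2), we may assume $\omega_0=\omega_1=\omega$.

Moser's argument gives an isotopy $g_s$ with $g_0=\mathrm{id}$ and $g_s^*\omega_s=\omega$. Then $g_1\in G$, and $g_s^*I_s$ is a path in $\mathcal U_\omega$ from $I_0$ to $g_1^*I_0$. Along this path, $\lambda$ and $\mu$ take the same values as along $\gamma$.

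By (7.1), the functions $\lambda\mu$ and $(1-\lambda)(1-\mu)$ therefore have winding number zero along every loop in $B_0$. As rational functions on $(\mathbb P^2)^n$, they have order zero along every prime divisor, so they are constant. Hence $\lambda\mu$ and $\lambda+\mu$ are constant. Then $\lambda$ satisfies a quadratic equation with constant coefficients and is itself constant, a contradiction. ∎
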